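# Optimal 2-anonymity in cubic time, and in matrix-multiplication time for binary or narrow tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blocki and Williams showed that a table with n rows can be optimally 2-anonymized in O(n⁸) time, and asked whether the exponent can be reduced. We give randomized algorithms with exponent 3 for all tables. For binary tables, and for tables with at most log₂ n columns, we reduce it to the matrix multiplication exponent. We also solve the underlying Simplex Matching problem deterministically with O(n⁵) arithmetic operations, for arbitrary real costs.

## 1. Introduction

In **2-Anonymity** we are given a table with n ≥ 2 rows and m columns. We must replace as few entries as possible by stars so that every row becomes identical to some other row.

For a set e of rows, let D(e) be the number of columns on which these rows are not all equal. Making them identical costs c(e) = |e|·D(e). Groups of four or more rows can be split without increasing the cost, so we seek a cheapest partition of the rows into pairs and triples. Since D is monotone,

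$$2c(ijk)\ \ge\ c(ij)+c(jk)+c(ik). \tag{S}$$

**Simplex Matching** is the same partition problem for arbitrary costs satisfying (S).

### Previous results

Anshelevich and Karagiozova [1] gave a weakly polynomial algorithm for Simplex Matching. Blocki and Williams [3, Theorem 1] deduced that 2-Anonymity is in P. They state the running time O(n⁸) for the matching step and ask for a smaller exponent. I know of no later improvement, even for binary tables.

Strongly polynomial algorithms are known for closely related problems. Pap [12] treats weighted restricted 2-matchings. Shao and Živný [14] treat weighted general factors with degree sets such as {0,2,3}, in time O(|V(G)|⁶); the natural encoding of our problem has Θ(n³) vertices. Parameterized algorithms [2, 3] are fast when both m and the alphabet are very small.

### New results

Let ω > 2 be any constant such that n×n matrices over large prime fields can be multiplied with O(n^ω) operations. One may take ω = 2.372 [15], and the preprint [10] claims a bound that allows any ω > 9/4. We use a word RAM, and Õ hides polylogarithmic factors. Randomized algorithms succeed with probability 1 − 1/poly(n).

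**Theorem 1.** An optimal 2-anonymization can be found:

- **(a)** for every table, in randomized time O(n³m) + Õ(n^ω m²);
- **(b)** for binary tables, in randomized time Õ(n^ω m²);
- **(c)** for every table, in randomized time Õ(n^ω m² + n·2^m m³), which is Õ(n^ω) when m ≤ log₂ n;
- **(d)** for every table, in deterministic time O(n⁴ min(n,m) + n³m).

**Theorem 2.** Simplex Matching on n vertices can be solved:

- **(a)** for integer costs in [0,W], W ≥ 1, in randomized time O(n³W) + Õ(n^ω W²), and in deterministic time O(n⁴W);
- **(b)** for real costs, deterministically with O(n⁵) arithmetic operations.

For m ≤ n^0.6, the bound in Theorem 1(a) is O(n³m). This is the time taken just to tabulate the triple costs in the obvious way. Theorem 2 also covers 2-anonymity with generalization hierarchies, whose costs satisfy (S) [3].

Section 8 shows that time n^{3−ε}·poly(m) for ternary tables would give a truly subcubic algorithm for 3-Orthogonal Vectors.

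### Method and credit

We run a matching-type dual ascent in which the total dual value inside an odd set is capped by the cost of partitioning that set. The cap is attained using a single triple (Section 3), and the ascent takes only O(W) rounds (Section 5). One matrix inversion lets us test all candidate triples of a set (Section 6).

Several ingredients have precedents. Testing Gallai–Edmonds components for packability comes from unweighted packing [4, 7], and Pap [12] gave a weighted primal–dual method in this area. Circuit decompositions were applied to Simplex Matching in [1]. Solving weighted matching by O(W) unweighted rounds appears in [8]. Weighted Tutte matrices are standard; see [5].

## 2. Notation and tools

Let V be the vertex set. We assume that every pair and triple has a cost. Missing pairs and triples can be given costs Λ and 2Λ for a large Λ. This preserves (S), since Simplex Matching requires the pairs inside an allowed triple to be allowed.

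A *packing* of X ⊆ V is a family of disjoint pairs and triples in X. A *partition* of X is a packing that covers X. Define:

- opt(X), the minimum cost of a partition of X;
- μ(X), the minimum cost of a perfect matching of X, for |X| even;
- g(X) = min{c(T) + μ(X−T) : T ⊆ X a triple}, for |X| odd.

For a singleton, opt = g = ∞. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. We use the following known results.

**Gallai–Edmonds** [9]. Every graph H has a vertex set 𝒜 with three properties: the odd components of H−𝒜 are factor-critical, the even components have perfect matchings, and 𝒜 can be matched into distinct odd components. Given a maximum matching, 𝒜 can be found in O(n²) time.

**Matching algorithms.** A maximum matching can be found in randomized time Õ(n^ω) [16]. A minimum-cost perfect matching with integer costs in [0,W] can be found in randomized time Õ(Wn^ω) [5]. Both problems can be solved deterministically with O(n³) operations, even for real costs [6].

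**Sums of circuits** [13]. In a bridgeless multigraph, the all-ones edge vector is a nonnegative combination of incidence vectors of circuits. Loops count as circuits.

The coefficients of the circuits through a given edge sum to 1, which gives the following consequence.

**Fact 3.** Let G be a bridgeless multigraph with real edge lengths ℓ, and let e be an edge. If every circuit avoiding e has nonnegative length, then some circuit through e has length at most the total length ℓ(G).

## 3. One triple suffices

**Lemma 4.** Let |X| ≥ 3 be odd. If opt(X−v) = μ(X−v) for some v ∈ X, then opt(X) = g(X).

*Proof.* Let M be an optimal perfect matching of X−v, and let P be an optimal partition of X. Form a multigraph G with lengths ℓ as follows.

- Each e ∈ M is an edge of length −c(e).
- Each pair e ∈ P is an edge of length c(e).
- Each triple T ∈ P gets a new *centre*, joined to each i ∈ T by an edge of length c(T) − c(T−i) − σ_T. Here σ_T = (2c(T) − Σ_{j∈T} c(T−j))/3, which is nonnegative by (S).

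The three edges at a centre have total length c(T). The two edges to i and j have total length c(ij) + σ_T ≥ c(ij). Also ℓ(G) = c(P) − c(M).

The vertex v has a single edge e₀. The other vertices of X have degree 2, and centres have degree 3.

Call an edge set F *admissible* if no vertex other than v has degree 1 in F. An admissible F defines a packing consisting of the pairs of M outside F, the pairs of P in F, and the F-neighbourhood of each centre met by F. This packing costs at most c(M) + ℓ(F), and it has one triple for each vertex of degree 3 in F. It partitions X if e₀ ∈ F, and it partitions X−v otherwise. By the hypothesis,

$$\ell(F)\ge 0\quad\text{for every admissible }F\text{ avoiding }e_0. \tag{1}$$

It suffices to find an admissible F containing e₀, with exactly one vertex of degree 3 and with ℓ(F) ≤ ℓ(G). By (1), we may discard the components of G that do not contain v.

Consider the tree formed by the bridges and 2-edge-connected components of G. One leaf is {v}. Let the other leaves be Q₁,…,Q_r, where r ≥ 1, and let f_a be the bridge at Q_a, with end q_a ∈ Q_a. No Q_a is a single vertex, because only v has degree 1. Apply Fact 3 to Q_a and one of its edges at q_a, using (1). This gives a circuit C_a ⊆ Q_a through q_a with ℓ(C_a) ≤ ℓ(Q_a).

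Form G′ by deleting the edges of every Q_a and identifying v and all vertices of all the Q_a into one vertex ∗. Add ℓ(C_a) to the length of f_a. Then ℓ(G′) ≤ ℓ(G). Every bridge of G separates v from some Q_a, so G′ is bridgeless.

A circuit of G′ avoiding ∗ is a circuit of G. A circuit through ∗ is a path of G between two distinct vertices among v, q₁,…,q_r. Attaching C_a at each end q_a turns this path into an admissible set whose length is that of the circuit. Hence, by (1), every circuit of G′ avoiding e₀ has nonnegative length.

Fact 3 now gives a circuit of G′ through e₀ of length at most ℓ(G). The corresponding admissible set is a path from v to some q_a, together with C_a. Its only vertex of degree 3 is q_a. ∎

## 4. Capped duals

Let 𝓛 be a laminar family of odd subsets of V that contains all singletons. Give each B ∈ 𝓛 a real value y_B, with y_B ≥ 0 when |B| > 1. Write

$$Y(X)=\sum_{B\subseteq X}y_B,\qquad \pi_v=\sum_{B\ni v}y_B,\qquad \pi(R)=\sum_{v\in R}\pi_v .$$

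A set B *splits* e if it meets e but does not contain it. We call (𝓛,y) a *dual* if it satisfies three conditions.

- **(D1)** Every pair e satisfies Σ_{B splits e} y_B ≤ c(e). The pair is *tight* if equality holds.
- **(D2)** For each nonsingleton B ∈ 𝓛, the tight pairs form a factor-critical graph on the children of B in 𝓛.
- **(D3)** Y(B) ≤ opt(B) for every B ∈ 𝓛.

The maximal members of 𝓛 are called *nodes*. Let H be the graph on the nodes in which two nodes are adjacent if a tight pair joins them. For u and v in different nodes, (D1) reads π_u + π_v ≤ c(uv).

A *critical set* is a union of nodes that induce a factor-critical subgraph of H. In particular, every node is a critical set.

**Lemma 5.** Fix a dual.

- **(a)** Let X be a union of nodes, and let P be a packing of X that leaves R ⊆ X uncovered. Then c(P) + π(R) ≥ Y(X).
- **(b)** If K is critical, then μ(K−v) = Y(K) − π_v for every v ∈ K, and g(K) = opt(K) ≥ Y(K).

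*Proof.* (a) A set that splits a triple splits exactly two of its three pairs. So by (S), the inequality in (D1) also holds for triples.

Let B₁,…,B_r be maximal among those members of 𝓛 that are unions of parts of P. By (D3), the parts inside B_a cost at least Y(B_a). Apply (D1) to each remaining part, and expand π_v for each v ∈ R.

In the resulting sum, y_B does not occur if B lies inside some B_a. Every other member B ⊆ X of 𝓛 contains a vertex of R or splits a part. By laminarity, a part that it splits is one of the remaining parts. So y_B occurs at least once, and exactly once if B is a singleton. Nonsingletons have y_B ≥ 0, so (a) follows.

(b) If K is not a node, add it to 𝓛 with y_K = 0. Put π_v^B = Σ_{v∈B′⊆B} y_{B′}. We show by induction that, for B ∈ 𝓛 and v ∈ B, the set B−v has a perfect matching of cost Y(B) − π_v^B.

This is trivial for singletons. Otherwise, use (D2) to match the children not containing v by tight pairs. A tight pair uu′ between children C and C′ costs π_u^C + π_{u′}^{C′}. Complete the matching inside each child by induction. The costs add up to Y(B) − π_v^B.

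Thus μ(K−v) ≤ Y(K) − π_v. Part (a) gives opt(K−v) ≥ Y(K) − π_v, so both are equalities. Lemma 4 now gives g(K) = opt(K), and (a) gives opt(K) ≥ Y(K). ∎

A critical set K is *full* if g(K) = Y(K). In that case a triple attaining g(K) is called a *witness*.

A *frame* is a decomposition of V into disjoint critical sets, together with a matching on these sets realized by tight pairs.

**Lemma 6.** Given a frame, let R consist of one vertex from each unmatched set that is not full. Choose a witness in each unmatched full set. Then V−R has a partition P whose triples are exactly these witnesses, with c(P) + π(R) = Y(V). If R is empty, P is optimal.

*Proof.* Take the tight pairs of the frame; each such pair uv costs π_u + π_v. In each matched set, and in each unmatched set that is not full, match the remaining vertices by Lemma 5(b). Partition each unmatched full set K at cost Y(K), using its witness. The costs add up as claimed. Optimality follows from Lemma 5(a). ∎

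## 5. An algorithm with O(W) rounds

A *fullness test* decides whether a critical set is full, and returns a witness if it is.

**Proposition 7.** Simplex Matching with integer costs in [0,W] can be solved in O(W) rounds, followed by one minimum-cost perfect matching computation. Each round uses O(1) maximum matching computations, fullness tests on disjoint sets, and O(n²) further time.

*Proof.* Double all costs, and W with them, so that every cost is even. Start with 𝓛 consisting of the singletons and with y = 0. At the start of round τ = 0,1,… we maintain two invariants.

- **(I1)** (𝓛,y) is an integral dual, y_B > 0 for all nonsingletons B, and π_v ≤ τ for all v.
- **(I2)** Some packing P of V, with uncovered set R, satisfies c(P) + τ|R| = Y(V).

Initially (I2) holds with P empty. The packing is used only in the analysis. By (I2) and Lemma 5(a),

$$\text{no dual with all }\pi_v\le\tau\text{ has a larger value of }Y(V). \tag{2}$$

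**One round.** Compute the Gallai–Edmonds set 𝒜 of H. The odd components of H−𝒜 are critical sets. Test each for fullness, and let 𝒦 be the family of those that are not full. Let J be the bipartite graph of H-adjacencies between 𝒦 and 𝒜, and write Γ for neighbourhoods in J.

Find a maximum matching of J, and let δ be the number of members of 𝒦 that it misses. Let 𝒮 consist of the members of 𝒦 missed by at least one maximum matching. As usual for bipartite graphs, |𝒮| − |Γ(𝒮)| = δ. Moreover, for *any* maximum matching, 𝒮 consists of the members of 𝒦 reachable by alternating paths from the missed members.

Every maximum matching of J yields a frame. Indeed, augment it in the bipartite graph between 𝒜 and *all* odd components until it covers 𝒜. Augmentation keeps covered components covered. Then add perfect matchings of the even components. The unmatched sets of this frame that are not full are exactly the δ missed members of 𝒦.

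If δ = 0, Lemma 6 identifies the triples of an optimal partition. Complete them by a minimum-cost perfect matching of the other vertices, and stop.

Otherwise we change the dual. For 𝒮′ ⊆ 𝒦, the *ε-shift on 𝒮′* does the following:

1. Insert each K ∈ 𝒮′ into 𝓛 with y_K = 0, unless it is already present.
2. Raise y_K by ε for each K ∈ 𝒮′.
3. Lower y_B by ε for each B ∈ Γ(𝒮′).

The round ends by performing the 1-shift on 𝒮 and then deleting from 𝓛 the nonsingleton nodes whose value is zero.

**Correctness.** An ε-shift changes Y(V) by ε(|𝒮′| − |Γ(𝒮′)|). For small ε > 0 it produces a dual, for these reasons:

- Every tight pair leaving a member of 𝒮′ ends in a node of Γ(𝒮′).
- Pairs inside a node or inside a member of 𝒮′ are unaffected.
- The members of 𝒮′ are critical and satisfy Y(K) < g(K) = opt(K).
- Every nonsingleton whose value is lowered had a positive value.

Call K ∈ 𝒦 *high* if it contains a vertex with π_v = τ. If a family 𝒮′ of members that are not high had |𝒮′| > |Γ(𝒮′)|, a small shift on it would contradict (2). By Hall's theorem, some matching of J therefore covers all members that are not high. Augment it to a maximum matching M\*. All members missed by M\* are high.

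Applying Lemma 6 to the frame of M\* gives a packing P with

$$c(P)+\tau\delta=Y(V). \tag{3}$$

Its δ uncovered vertices lie in different nodes, and each has π_v = τ.

Next we check that ε = 1 is allowed for 𝒮. A tight pair satisfies c(uv) = π_u + π_v − 2Σ_{B⊇{u,v}} y_B, so π_u ≡ π_v (mod 2). By (D2), every critical set is connected by tight pairs. Every member of 𝒮 is reachable in J from a member missed by M\*. Hence π_v ≡ τ (mod 2) for every vertex v of every member of 𝒮.

A pair joining two different members of 𝒮 is not tight and has even slack, so its slack is at least 2. Any other pair whose slack decreases is not tight, and it loses only 1. The remaining conditions hold by integrality. So (I1) holds for τ+1. Since Y(V) rises by δ, equation (3) gives (I2) for τ+1.

**Number of rounds.** If δ ≥ 2, two uncovered vertices u and v in (3) give 2τ = π_u + π_v ≤ W. So in round τ = W/2+1, either we stop or δ = 1.

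In the latter case, (3) gives a packing of cost at most Y(V) that misses one vertex. Add that vertex to any part, and split the part into two pairs if its size becomes four. This shows that opt(V) ≤ Y(V) + 2W. Every round that does not stop raises Y(V) by at least 1, and Y(V) ≤ opt(V) always holds. So there are at most 2W further rounds. ∎

## 6. Fast fullness tests

Fix a critical set K of size s ≥ 3; singletons are never full. Costs are integers in [0,W].

### 6.1 One inverse describes all triples

Add a vertex z with c(zv) = 0 for all v ∈ K, and put K⁺ = K+z. By Lemma 5(b), we know the value

$$\mu_0:=\mu(K^+)=\min_{v\in K}\mu(K-v)=Y(K)-\max_{v\in K}\pi_v .$$

For every even set X ⊆ K⁺ and distinct u,v ∈ X,

$$|\mu(X-u-v)-\mu(X)|\le W. \tag{4}$$

For one direction, add the pair uv. For the other, delete the pairs at u and v, and match their former partners if there are any left.

Choose a sufficiently large prime p = (nW)^{O(1)}. We work with Laurent series in t over 𝔽_p. Write val f for the lowest exponent in f, with val 0 = ∞. The valuation of a matrix is the least valuation of its entries.

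Order K⁺, and define a skew-symmetric matrix A by A_{uv} = ξ_{uv} t^{c(uv)} for u < v. The ξ_{uv} are independent and uniform in 𝔽_p.

The Pfaffian of a principal submatrix A[X] is a signed sum over the perfect matchings of X. Distinct matchings give distinct monomials in the ξ's. By the Schwartz–Zippel lemma,

$$\operatorname{val}\operatorname{Pf}A[X]=\mu(X) \tag{5}$$

except with probability at most n/p. We need (5) for only polynomially many sets X, all fixed before ξ is drawn. We assume from now on that it holds for them.

Let N = A⁻¹. Jacobi's complementary minor identity gives, for even S,

$$\operatorname{Pf}N[S]=\pm\operatorname{Pf}A[K^+-S]\,/\operatorname{Pf}A .$$

Put q_i = N_{zi} and ρ_i = val q_i. Taking |S| = 2 and using (4), we get val N ≥ −W and ρ_i = μ(K−i) − μ₀ ∈ [0,W]. Define

$$\Phi(i,j,k)=q_iN_{jk}+q_jN_{ki}+q_kN_{ij}.$$

This vanishes if two arguments coincide. Otherwise it equals ±Pf N[{z,i,j,k}], so

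$$\operatorname{val}\Phi(i,j,k)=\mu(K-\{i,j,k\})-\mu_0\le 2W. \tag{6}$$

**Lemma 8.** N can be computed modulo t^{17W} in time Õ(s^ω W).

*Proof.* Call a skew-symmetric matrix of even order *tame* if its leading principal blocks of even order are invertible, and the following all have valuation at least −W: the matrix itself, the inverses of these blocks, and their Schur complements.

The matrix A is tame. The bound on the inverses follows from Jacobi's identity, (4) and (5). The bound on the Schur complements then follows from val A ≥ 0.

The leading even blocks of a tame matrix are tame, and so are their Schur complements. For the latter, note that Schur complements compose, and that the inverse of a leading block of a Schur complement is a submatrix of the inverse of a leading block of the original matrix. Tameness also survives a skew-symmetric perturbation of valuation at least 15W. The inverses then change by terms of valuation at least 13W, and the Schur complements by terms of valuation at least 11W.

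We invert recursively, modulo t^{17W}, any tame matrix A whose entries have exponents in [−W,17W). Order 2 requires one series inversion. Otherwise, split A into blocks of nearly equal even orders:

$$A=\begin{pmatrix}A_1&B\\-B^{\mathsf T}&A_2\end{pmatrix},\qquad S=A_2+B^{\mathsf T}A_1^{-1}B .$$

A recursive call gives A₁⁻¹ modulo t^{17W}, and hence S modulo t^{15W}. This truncation of S is tame. A second recursive call inverts it, which gives S⁻¹ modulo t^{13W}.

In the block inversion formula, each term is a product of at most five factors from A₁⁻¹, B, Bᵀ and S⁻¹. Each factor has valuation at least −W. We therefore obtain a matrix X = A⁻¹ + E with val E ≥ 9W. One Newton step gives

$$2X-XAX=A^{-1}-EAE,$$

which is correct modulo t^{17W}.

Besides its two recursive calls, each call performs O(1) products of matrices whose entries have exponents in a range of length O(W). The total time is Õ(s^ω W). ∎

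### 6.2 Constant time per triple

**Lemma 9.** If the triple costs are tabulated, a fullness test takes randomized time O(s³) + Õ(s^ω W).

*Proof.* Put η_{ij} = N_{ij}/(q_i q_j). By Lemma 8, all the η_{ij} can be computed modulo t^{13W} in Õ(s²W) further time. For T = {i,j,k}, let

$$\eta_T=\eta_{ij}+\eta_{jk}+\eta_{ki},\qquad d_T=Y(K)-\mu_0-c(T)-\rho_i-\rho_j-\rho_k .$$

Since Φ(i,j,k) = q_i q_j q_k η_T, equation (6) gives

$$c(T)+\mu(K-T)-Y(K)=\operatorname{val}\eta_T-d_T .$$

The left side is nonnegative by Lemma 5(b), so d_T ≤ val η_T ≤ 2W. Hence T is a witness exactly when the coefficient of t^{d_T} in η_T is nonzero. Checking this takes three table lookups. ∎

The sets tested in one round are disjoint. Proposition 7 and Lemma 9 therefore prove the randomized bound in **Theorem 2(a)**. For a table, W = O(m) and the costs can be tabulated in O(n³m) time. This proves **Theorem 1(a)**.

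### 6.3 Avoiding the enumeration of triples

Now consider a table. With the doubled costs of Section 5, we have W = 6m and c(ijk) = 6D({i,j,k}). We use this formula also when indices repeat.

A *contraction* takes power series x_i for i ∈ K and computes

$$C(x)_{jk}=\sum_{i\in K}x_i\,t^{c(ijk)} \pmod {t^{4W+1}}\qquad\text{for all }j,k\in K.$$

**Lemma 10.** A fullness test can be done with O(log s) contractions and Õ(s^ω W) further randomized time.

*Proof.* Given X₁,X₂,X₃ ⊆ K, choose independent uniformly random vectors α, β, γ over 𝔽_p, supported on X₁, X₂, X₃ respectively. Let

$$\Psi=\sum_{i,j,k\in K}\alpha_i\beta_j\gamma_k\,t^{c(ijk)}\,\Phi(i,j,k).$$

Distinct ordered triples carry distinct monomials α_iβ_jγ_k. By (6) and Schwartz–Zippel, with probability at least 1 − 3/p,

$$\mu_0+\operatorname{val}\Psi=\min\bigl[c(ijk)+\mu(K-\{i,j,k\})\bigr].$$

The minimum is over distinct i ∈ X₁, j ∈ X₂ and k ∈ X₃. If it is finite, then val Ψ ≤ 3W, so it suffices to know Ψ modulo t^{3W+1}.

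Expanding Φ writes Ψ as three sums of the same form. The first is Σ_{j,k} β_jγ_k N_{jk} C(x)_{jk}, with x_i = α_i q_i. Since val N ≥ −W, three contractions give Ψ to the required precision.

Taking X₁ = X₂ = X₃ = K gives g(K). To find a minimizing triple, repeatedly replace one of the sets X_a by a half of it that preserves the minimum, using fresh random vectors each time. ∎

**Proof of Theorem 1(b).** A binary column that is not constant on three rows separates exactly two of their three pairs. Hence

$$c(ijk)=3\bigl(D(ij)+D(jk)+D(ik)\bigr),$$

also when indices repeat. Put Z_{ij} = t^{3D(ij)}. Then C(x) is the entrywise product of Z with Z·diag(x)·Z, which takes Õ(s^ω m) time to compute.

The pair costs are computed once, in O(n²m) time. Each of the O(m) rounds then takes Õ(n^ω m) time. ∎

**Proof of Theorem 1(c).** Fix j, and let E_i be the set of columns on which rows i and j differ. Then D({i,j,k}) = |E_i ∪ E_k|. The 2^m × 2^m matrix with entries t^{6|E∪E′|} is the m-th Kronecker power of

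$$\begin{pmatrix}1&t^6\\t^6&t^6\end{pmatrix}.$$

It can therefore be applied to a vector with O(m2^m) shifts and additions of series (Yates's algorithm). Apply it to the vector whose entry at E is Σ_{i: E_i=E} x_i. The entry of the result at E_k is C(x)_{jk}.

Doing this for every j gives a contraction in time O(s²m + s·2^m m²). Summing over the disjoint sets of a round and over the O(m) rounds gives the stated bound. ∎

## 7. Deterministic algorithms

We use the standard single-root search of Edmonds' weighted matching algorithm [6, 17]. Its input is a pair (𝓛,y) satisfying (D1) and (D2), a matching of tight pairs between nodes, and an unmatched root node. Here (D2) is certified by an odd cycle of tight pairs through the children of each nonsingleton.

The search grows an alternating tree of tight pairs. Nodes at even depth are *outer*, and nodes at odd depth are *inner*. It shrinks odd cycles into new outer nodes of value zero, and it expands nonsingleton inner nodes of value zero. When no such step applies, it raises y on the outer nodes and lowers y on the inner nodes by a common amount. This raises the total dual value by that amount.

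The search ends when a tight pair joins an outer node to an unmatched node outside the tree, or when the dual step is unbounded. It takes O(n²) operations.

**Lemma 11.** For any odd set X of size s ≥ 3, the value g(X) and a minimizing triple can be found with O(s⁴) operations.

*Proof.* For each i ∈ X, compute an optimal perfect matching of X−i and its Edmonds dual, with O(s³) operations. For each j ∈ X−i, start from a copy of this solution. Attach a new vertex j′, adjacent only to j at cost 0, and set y_{{j′}} = −π_j. Run the search from j′ in the resulting graph X′.

No other node is unmatched, so the search ends with an unbounded step. By ordinary matching duality, every perfect matching of X′−k costs at least Y(X′) − π_k. If k lies in an outer node, flipping the tree path to that node gives a matching that attains this bound. Otherwise the unbounded step sends the bound to infinity, so X′−k has no perfect matching.

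For k ∈ X−i−j, the perfect matchings of X′−k are those of X−{i,j,k} together with jj′. So one search, costing O(s²), gives μ(X−{i,j,k}) for all k. There are O(s²) searches in total. ∎

Proposition 7 and Lemma 11 give the deterministic bound in **Theorem 2(a)**.

To remove the dependence on W, we insert the vertices one at a time. Call a partition *best* if it has minimum cost and, subject to that, the fewest triples.

**Lemma 12.** Let |X| ≥ 3, let r ∈ X, and let P be a best partition of X−r. Then X has a best partition whose set of triples is obtained from that of P by adding or removing one triple.

*Proof.* Replace each cost c(e) by

$$c(e)+\varepsilon\,[\,|e|=3\,]+\varepsilon^2\,[\,e\notin P\,]+\varepsilon^3\theta_e,$$

where the θ_e are distinct powers of two. For small ε > 0, condition (S) still holds. Every subset of X of size at least two now has a unique optimal partition, and that partition is best for the original costs. For X−r it is P.

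Insert the vertices of X one at a time, with r last. On the inserted vertices we maintain a dual and a matching of tight pairs between nodes, such that every unmatched node is full. For the first two vertices u and v, give each the value c(uv)/2 and match them.

To insert a vertex, give it a value low enough for (D1), and run the search from it with one extra rule: stop as soon as an outer node is full, shortening the dual step if necessary.

This preserves (D3). A newly shrunk node satisfies it by Lemma 5(b), and a dual step increases Y(B) only when B is an outer node. No step is unbounded, because Lemma 5(a) bounds the total dual value. So the search ends in one of two ways.

1. A tight pair joins an outer node to an unmatched node outside the tree. Augment along the resulting path. One previously unmatched full node becomes matched.
2. An outer node is full. Flip the tree path to it, which may be empty. This leaves one new unmatched full node.

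The other unmatched nodes are untouched, so the invariant is restored.

By Lemma 6, the states before and after the insertion give optimal partitions with one triple in each unmatched node. We may use the same witnesses in the untouched nodes, so the two sets of triples differ by one triple. At the last insertion, the earlier partition is P by uniqueness. ∎

**Proof of Theorem 2(b).** Start with two vertices, and maintain a best partition as the others are inserted. Let 𝒯 be its current set of triples. Let U consist of the new vertex and the vertices currently in pairs. Form the following candidates.

- For each T ∈ 𝒯, take 𝒯−{T} together with an optimal perfect matching of U∪T.
- If |U| ≥ 3, take 𝒯 together with a partition of U that has one triple and costs g(U).

Keep the cheapest candidate, breaking ties in favour of fewer triples. By Lemma 12, it is a best partition.

The first kind of candidate needs O(n) matching computations, each costing O(n³). The second kind costs O(n⁴) by Lemma 11. Over all insertions, the total is O(n⁵). ∎

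**Theorem 1(d)** follows by tabulating the costs and using the better of the two deterministic bounds.

## 8. An obstacle to subcubic time for ternary tables

In 3-Orthogonal Vectors we are given three lists of ν vectors in {0,1}^d. We ask whether one vector can be chosen from each list so that no coordinate is 1 in all three.

**Theorem 13.** Let 0 < ε ≤ 1. If ternary 2-Anonymity can be solved in time n^{3−ε}·poly(m), then 3-Orthogonal Vectors can be solved in time Õ(ν^{3−ε})·poly(d).

Such a statement would traditionally be read as a lower bound under the Strong Exponential Time Hypothesis. A recent preprint [11] claims to refute even the Exponential Time Hypothesis, so I claim only the reduction, and not that exponent 3 is optimal.

*Proof.* **Encoding the vectors.** Replace each coordinate by seven positions, one for each pattern in {0,1}³ other than 111. A vector from list j gets the symbol 2 if its bit equals the j-th bit of the pattern. Otherwise it gets 0 if j = 1, and 1 if j ∈ {2,3}.

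On a triple with one vector from each list, a position is constant exactly when the three bits form its pattern. We obtain ternary strings u_{j,i} of length d′ = 7d. Let Δ be the minimum of D over triples with one string from each list. Then Δ = 6d exactly when an orthogonal triple exists, so it suffices to compute Δ.

**The skeleton.** Take a prime h = O(d + log ν) with h ≥ max(40d′, 100⌈log₂ ν⌉). Graphs of polynomials of degree less than ⌈log₂ ν⌉ give ν subsets of 𝔽_h², each of size h, with pairwise intersections of size at most h/100.

For each j ∈ {1,2,3}, create a gadget with its own columns. It has a set F_j of 3h columns, a set G_j of h columns, and h² further columns containing ν subsets E_{j,i} as above. Its 2ν+1 rows are the indicator vectors of

$$\text{the hub } s_j=F_j\cup G_j,\qquad \text{the mates } b_{j,i}=G_j\cup E_{j,i},\qquad \text{the tips } a_{j,i}=E_{j,i}.$$

Call the pairs a_{j,i}b_{j,i} and s_j b_{j,i} *intended*. Give tips, mates and hubs the prices 1.5, 0.5 and 7.5 respectively. The *excess* of a group is its cost divided by h, minus the prices of its rows. If the sets E_{j,i} were disjoint, we would have the following values.

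| Group | D/h | Excess |
|---|---|---|
| intended pair | 1 or 4 | 0 |
| tip–tip, hub–tip, hub–hub | 2, 5, 8 | 1 |
| mate–mate | ≥ 2 | ≥ 3 |
| other tip–mate, other hub–mate | 3, 6 | 4 |
| three tips | 3 | 4.5 |
| other triple without a hub | ≥ 3 | ≥ 5.5 |
| one hub and two tips | 6 | 7.5 |
| other triple with one hub | ≥ 5 | ≥ 5.5 |
| triple with two hubs, with three hubs | 9, 12 | ≥ 10.5 |

The overlaps do not affect a group that involves at most one set E_{j,i} from each gadget. In any other group they lower D by at most 6h/100, and hence lower the excess by at most 0.18.

Call a partition *canonical* if it consists of one triple of tips together with intended pairs. Each gadget has an odd number of rows, so this triple has one tip from each gadget. Conversely, every such triple extends to a canonical partition: pair the mates of the chosen tips with their hubs, and pair every other mate with its own tip.

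Canonical partitions have total excess 4.5 and cost (6ν+27)h. The number of rows is odd, so any other partition has at least two triples, or a triple that is not all tips, or a triple and an unintended pair. Its total excess is therefore at least 4.32 + 0.82 = 5.14. So it costs at least 0.64h more than a canonical partition.

**The payload.** Append 3d′ columns. Give a_{j,i} and b_{j,i} the string (u_{j,i}, u_{j,i}+1, u_{j,i}+2), with entrywise addition modulo 3. Give the hubs zeros.

A hub and a mate differ in exactly 2d′ of these columns. A canonical partition thus gains cost 12d′ + 9D, where D is evaluated on the three chosen strings. This gain is at most 21d′ < 0.64h, so every optimal partition is canonical. The optimum is

$$(6\nu+27)h+12d'+9\Delta,$$

which determines Δ. The table has 6ν+3 rows and O((d + log ν)²) columns, and it can be built in time ν·poly(d, log ν). ∎
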